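\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sg}{sg}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}

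\title[Twisted indicators of distinguished representations]{Twisted Indicators of Distinguished Representations for Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Consider a finite reductive group $G^F$ in odd characteristic and the fixed group $H$ of a rational involution $\theta$. When $G$ has connected center, we show that an irreducible representation with a nonzero $(H^\circ)^F$-fixed vector carries a nondegenerate \emph{symmetric} form with $B(gv,\theta(g)w)=B(v,w)$. In other words, its twisted Frobenius--Schur indicator is $+1$. This holds in all types and for all odd $q$. For arbitrary center the indicator is never $-1$. These results strengthen theorems of Dagan on twisted self-duality.

It follows that the number of double cosets stable under $g\mapsto\theta(g)^{-1}$ is the sum of the multiplicities in the permutation representation. For connected center, Gelfand's criterion for multiplicity one is therefore necessary as well as sufficient. The proof combines a formula for twisted indicators of Deligne--Lusztig characters with a constraint that distinction imposes on eigenvalues of Frobenius.
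\end{abstract}
\maketitle

\section{Introduction}
\setcounter{tocdepth}{2}
\tableofcontents

\subsection{Statement of main results}
A \emph{triple} $(G,F,\theta)$ consists of a connected reductive group $G$ over $\overline{\bF}_q$ with $q$ odd, the Frobenius map $F$ of an $\bF_q$-structure, and an automorphism $\theta$ with $\theta^2=1$ and $\theta F=F\theta$. Write $H=G^\theta$. For a class function $f$ on $G^F$, put
\[
f^\dagger(g)=f(\theta(g)^{-1}),\qquad
\eps_\theta(f)=\frac1{|G^F|}\sum_{g\in G^F}f(g\theta(g)).
\]
Let $V$ afford $\chi\in\Irr(G^F)$. If $\chi^\dagger\ne\chi$, then $\eps_\theta(\chi)=0$. Otherwise $V$ has a nondegenerate bilinear form with $B(gv,\theta(g)w)=B(v,w)$, unique up to a scalar. Then $\eps_\theta(\chi)$ is $+1$ if $B$ is symmetric and $-1$ if $B$ is alternating \cite{KM}.

Our main result determines this sign for distinguished characters.

\begin{introtheorem}\label{thm:A}
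Let $(G,F,\theta)$ be a triple with $Z(G)$ smooth and connected. If $\chi\in\Irr(G^F)$ is $(H^\circ)^F$-distinguished, then
\[
\eps_\theta(\chi)=+1.
\]
\end{introtheorem}

With no assumption on the center, the alternating case is still excluded.

\begin{introtheorem}\label{thm:B}
Let $(G,F,\theta)$ be any triple, and let $\chi\in\Irr(G^F)$ be $(H^\circ)^F$-distinguished. Then $\eps_\theta(\chi)\in\{0,1\}$, and $\chi^\dagger$ is conjugate to $\chi$ under $G_{\ad}^F$.
\end{introtheorem}

The next statements depend on the sign, and do not follow from self-duality alone.

\begin{introcorollary}\label{cor:C}
Let $Q$ be an $F$-stable subgroup with $H^\circ\subseteq Q\subseteq H$. Call a double coset in $Q^F\backslash G^F/Q^F$ \emph{symmetric} if it is stable under $g\mapsto\theta(g)^{-1}$.
\begin{enumerate}
\item The number of symmetric double cosets is $\sum_{\chi=\chi^\dagger}\langle\chi,1\rangle_{Q^F}$.
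\item If $G$ has connected center, this number is the sum of all multiplicities in $\operatorname{Ind}_{Q^F}^{G^F}1$. In particular, $(G^F,Q^F)$ is a Gelfand pair if and only if every double coset is symmetric.
\item If $G$ has connected center, every irreducible constituent of the conjugation representation of $G^F$ on its involutions can be realized over $\mathbb R$.
\end{enumerate}
\end{introcorollary}

Neither hypothesis of Theorem~\ref{thm:A} can be removed. The value $0$ occurs for $\mathrm{SL}_2$ by \cite[\S7]{Da}, and \S\ref{sec:two} gives a counterexample in characteristic two.

\subsection{Background and motivation}
Over a local field, Lapid and Prasad conjectured that distinction forces an $L$-packet to be stable under $\pi\mapsto\pi^\vee\circ\theta$. Following work of Kapon on general linear groups, Dagan \cite{Da} established a finite-field analogue. He showed that for an $H^F$-distinguished $\chi$, the characters $\chi$ and $\chi^\dagger$ share a Lusztig family. For classical groups with connected center he obtained $\chi^\dagger=\chi$, that is, $\eps_\theta(\chi)=\pm1$. That paper does not address the sign, and it leaves equality open in exceptional types. Theorem~\ref{thm:A} covers both points. We use two parts of \cite{Da}: the reduction to simple and Galois triples, and the invariance results of \cite[\S6]{Da}.

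The sign is a real constraint. For example, the cuspidal unipotent character of $\mathrm U_3(q)$ is self-dual and has indicator $-1$ for every inner involution. A self-dual distinguished character of odd multiplicity has indicator $+1$ for elementary reasons, and Kawanaka and Matsuyama \cite{KM} treat the case in which all double cosets are symmetric. But even multiplicities appear already for the Steinberg character of $\mathrm{PGL}_2(q)$ and a split torus.

Ordinary indicators were computed by Gow for orthogonal and symplectic groups \cite{Go}, by Prasad for generic characters \cite{Pr}, and by Ohmori, Lusztig and Geck for unipotent characters \cite{Oh,Lu02,Ge}. Lusztig--Vogan \cite{LV12} and Geck--Malle \cite{GM13} related the unipotent indicators, type by type, to Kottwitz's involution module. Their identity corresponds to the case $\theta=1$, $\lambda=1$ of Proposition~\ref{prop:DL}. For Galois pairs, Kawanaka \cite{Ka} connected twisted indicators with multiplicities, and Lusztig \cite{Lu00} found all the multiplicities.

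\subsection{Further research}
For disconnected center we do not decide which of the values $0$ and $1$ a given distinguished character takes. Corollary~\ref{cor:C}(3) also suggests asking whether the characters in question have Schur index one over $\bQ$. Our method sees only the archimedean places. Finally, one may ask for the corresponding sign refinement of the Lapid--Prasad conjecture. We prove nothing over local fields.

\subsection{Overview of the method}
Section~\ref{sec:reduction} reduces both theorems to simple and Galois triples with connected center. There a distinguished character $\chi$ has a unipotent Jordan correspondent $\psi$, on a group with an induced involution.

In \S\ref{sec:indicators} we compute $\eps_\theta$ on Deligne--Lusztig characters. A calculation in the Tits group shows that, in the series of $\chi$, Jordan decomposition preserves the indicator of uniform functions. Since irreducible characters have indicator at most $1$, it then suffices to prove that $\psi$ is self-dual and occurs in a uniform character with no constituent of indicator $-1$.

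Section~\ref{sec:constraints} removes the obstacles to this. A distinguished unipotent character has a real Frobenius eigenvalue of even weight. We extend the consequences to other series by descent to Levi subgroups. Section~\ref{sec:proofs} assembles the proofs.

\section{Preliminaries}

\subsection{Conventions and distinction}
Fix $\overline{\bQ}_\ell\cong\mathbb C$. \emph{Connected center} always means smooth and connected center. Put $K=H^\circ$. The group $H/K$ is an elementary abelian $2$-group, and it is trivial if $G$ is semisimple and simply connected.

Write $\Av_X$ for the average over a finite set $X$, and put $m(f)=\Av_{K^F}(f)$. An irreducible character $\chi$ is \emph{distinguished} if $m(\chi)>0$, \emph{self-dual} if $\chi^\dagger=\chi$, and \emph{real} if it is real-valued.

We work in $G\rtimes\langle\theta\rangle$, where $\theta$ is given order two even if it acts trivially. Then $\eps_\theta(f)$ is the average of $f(x^2)$ over $x\in G^F\theta$. For $g\in G^F$, put $\theta_g=g\theta g^{-1}$.

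\begin{lemma}\label{lem:odd}
If $\chi$ is self-dual and $m(\chi)$ is odd, then $\eps_\theta(\chi)=1$.
\end{lemma}
\begin{proof}
The form $B$ is $K^F$-invariant, so it is nondegenerate on the odd-dimensional space of $K^F$-fixed vectors.
\end{proof}

The following consequence of Mackey theory is standard.

\begin{lemma}\label{lem:HC}
Let $\chi$ be distinguished, with cuspidal support $(L,\rho)$. Then some $\theta_g$ preserves $L$, and $\rho$ is distinguished for $(L,F,\theta_g)$.
\end{lemma}
\begin{proof}
Let $P=LV$ be a rational parabolic subgroup. After conjugating $\theta$, the inflation of $\rho$ has a $(P\cap K)^F$-fixed vector. By \cite[Lemma~2.4]{HW} we may also assume that $L$ contains a maximal torus stable under $F$ and $\theta$.

The group $R=R_u(P\cap\theta P)^F$ maps onto $(L\cap\theta V)^F\times(\theta L\cap V)^F$, and $\theta$ exchanges the two factors. As $|R|$ is odd, $R^\theta$ lies in $K$ and maps onto $(L\cap\theta V)^F$. Cuspidality forces $L\cap\theta V=1$, so $\theta L=L$.
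\end{proof}

\subsection{Tori and Lusztig's formula}
Let $T$ be an $F$-stable maximal torus with root system $\Phi$. An $F$-orbit $O$ of roots is \emph{symmetric} if $O=-O$. For $\Psi\subseteq\Phi$ stable under $F$ and $-1$, let $\sg(\Psi)$ be $-1$ raised to the number of symmetric orbits in $\Psi$. For any decomposition $\Psi=\Psi^+\sqcup-\Psi^+$, counting sign changes along each orbit gives
\begin{equation}\label{eq:sg}
\sg(\Psi)=(-1)^{\#\{\alpha\in\Psi^+\,:\,F\alpha\notin\Psi^+\}}.
\end{equation}
Thus $\sg(\Phi)$ is $-1$ raised to the difference of the $\bF_q$-ranks of $G$ and $T$.

Let $I(T)$ be the set of $F$-fixed $\tau\in N_{G\theta}(T)/T$ with $\tau^2=1$. Choose a lift $y_\tau\in G^F\theta$ of each. A root $\alpha$ is \emph{real} if $\tau\alpha=-\alpha$, \emph{imaginary} if $\tau\alpha=\alpha$, and \emph{complex} otherwise. Denote these sets by $\Phi^r_\tau$, $\Phi^i_\tau$ and $\Phi^c_\tau$. If $\tau$ preserves a symmetric orbit, it acts on it as $\pm1$, since it commutes with $F$. Hence
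\begin{equation}\label{eq:complex}
\sg(\Psi)=1\quad\text{if $\Psi\subseteq\Phi^c_\tau$ is $\tau$-stable.}
\end{equation}
For a character $\lambda$ of $T^F$, put $I(T,\lambda)=\{\tau\in I(T):\lambda\circ\tau=\lambda^{-1}\}$.

\begin{theorem}[{\cite[Theorems~3.3 and~3.4]{Lu90}}]
Let $Q$ be $F$-stable with $K\subseteq Q\subseteq H$, and let $\eta$ be a character of $Q^F/K^F$. With $g$ running over $\{g\in G^F:\theta_g(T)=T\}$, one has
\begin{multline}\label{eq:Lusztig}
\Av_{Q^F}\bigl(\eta\cdot R_T^G(\lambda)\bigr)=\\
\frac1{|Q^F||T^F|}\sum_g\ \sum_{t\in(T\cap gQg^{-1})^F}
\eta(g^{-1}tg)\,\lambda(t)\,\sg\{\alpha\in\Phi^r_{\theta_g}:\alpha(t)=1\},
\end{multline}
and the Green function satisfies
\begin{equation}\label{eq:Green}
\sum_{u\in H^F\text{ unipotent}}Q_T^G(u)=\frac1{|T^F|}\sum_g\sg(\Phi^r_{\theta_g}).
\end{equation}
\end{theorem}

The case $\eta\ne1$ follows by subtracting the formulas for $Q^FK$ and $(\ker\eta)K$; see also \cite[Theorem~3.11]{HL}. Real roots are trivial on $(T^{\theta_g})^\circ$. So if $g$ contributes to \eqref{eq:Lusztig}, then
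\begin{equation}\label{eq:witness}
\lambda\text{ is trivial on }((T^{\theta_g})^\circ)^F.
\end{equation}
In particular, $\theta_g$ then defines an element of $I(T,\lambda)$.

\subsection{Lusztig theory}
Assume that $G$ has connected center. For a semisimple $s\in G^{*F}$, let $C$ be the adjoint quotient of $C_{G^*}(s)$. We write the Jordan decomposition of \cite[Theorem~7.1]{DM90} as an isometry $f\mapsto f_s$, from unipotent class functions of $C^F$ onto the span of the series $\cE(G,s)$.

Let $(T,\lambda)$ correspond to $(T^*,s)$, and write $T^*$ also for its image in $C$. Let $\cL\in X^*(T)\otimes\bQ/\bZ$ be the class attached to $\lambda$. The system $\Phi_\lambda=\{\alpha:\langle\cL,\alpha^\vee\rangle=0\}$ is dual to that of $C$, and its Weyl group is the stabilizer of $\cL$. One has
\begin{equation}\label{eq:Jordan}
(R_{T^*}^C(1))_s=\sg(\Phi\setminus\Phi_\lambda)\,R_T^G(\lambda),
\end{equation}
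where the sign depends only on $s$. So $f\mapsto f_s$ commutes with the uniform projection $f\mapsto f_{\un}$.

Suppose that $\cE(G,s)$ is stable under $\dagger$. Then some rational automorphism of $G^*$ dual to $\theta$ inverts $s$. Up to $C^F$, it induces a pinned involution $\theta_s$ of $C$. Duality identifies $I(T,\lambda)$ with the set $I(T^*)$ for the triple $(C,F,\theta_s)$, compatibly with the actions on $\Phi_\lambda$. Jordan decomposition commutes with automorphisms \cite[Theorem~3.1]{CS} and with complex conjugation \cite{SV}. Therefore
\begin{equation}\label{eq:equiv}
(f_s)^\dagger=(f^\dagger)_s.
\end{equation}

Call a unipotent character \emph{even} or \emph{odd} according to the parity of the semisimple $\bF_q$-rank of the Levi subgroup in its cuspidal support. Put $\reg=\sum\psi(1)\psi$, summed over the unipotent characters, and split it as $\reg^{\mathrm{even}}+\reg^{\mathrm{odd}}$. We need the following known facts for a simple group; see \cite{Lu84} and \cite[Chapter~4]{GM20}. The type ${}^3D_4$ counts as classical.

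\begin{enumerate}
\item[(U1)] Odd characters occur only in types ${}^2A_{n-1}$ ($n=3$ or $n\ge5$), ${}^2E_6$, $E_7$ and $E_8$. In the first two types they are real and uniform. In $E_7$ and $E_8$ they form non-real conjugate pairs with uniform sum. Each such pair, with two principal series characters, makes up an \emph{exceptional family}. As $\reg$ is uniform, so are $\reg^{\mathrm{even}}$ and $\reg^{\mathrm{odd}}$.

\item[(U2)] A real unipotent character has ordinary indicator $+1$ if it is even and $-1$ if it is odd \cite{Oh,Lu02,Ge}; see also \cite[\S5]{GM13}.

\item[(U3)] Let $\delta$ be the order of $F$ on the Dynkin diagram. There is a number $\omega_\psi$ such that the eigenvalues of $F^\delta$ on the $\psi$-isotypic parts of all the groups $H^i_c(X_w)$ lie in $\omega_\psi q^{\delta\bZ}$ \cite[3.9]{Lu78}. If $\psi$ is odd, one can take $|\omega_\psi|=q^{\delta/2}$. If $\psi$ is even and non-real, one can take a root of unity of order $3$, $4$, $5$ or $6$. Order $4$ occurs only in $F_4$ and $E_8$ \cite{Ge}.

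\item[(U4)] In classical types, unipotent characters are real and are determined by their uniform projections \cite[Proposition~6.3]{DM90}. In exceptional types they are fixed by algebraic and field automorphisms. In types $E_6$, ${}^2E_6$ and $E_7$, the even non-real ones are those labelled $(g_3,\zeta^{\pm1})$ in a family with group $S_3$. Here $\zeta$ is a faithful character of $\langle g_3\rangle$.
\end{enumerate}

\section{Reduction to simple and Galois cases}\label{sec:reduction}
A group has \emph{simple type} if it has connected center and its derived group is simple and simply connected. A triple with $G=G'\times G'$ and $\theta=\mathrm{swap}$ has \emph{group type} if $F=F'\times F'$, and \emph{Galois type} if $F=(F'\times F')\circ\mathrm{swap}$.

\begin{proposition}\label{prop:reduction}
Suppose that Theorem~\ref{thm:A} holds for $G$ of simple type, and for Galois triples with $G'$ of simple type. Then Theorems~\ref{thm:A} and~\ref{thm:B} hold in general.
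\end{proposition}
\begin{proof}
If $G$ is a torus, then $g\theta(g)\in K$ for all $g$, and Theorem~\ref{thm:A} is clear. In group type the distinguished characters are the $\alpha\boxtimes\alpha^\vee$, and Lemma~\ref{lem:odd} applies.

By \cite[\S\S3.1 and~3.3]{Da}, any other triple with connected center is the quotient, by a central torus, of a product of triples. Each factor either has group type, or has data $(G^F,K^F,\theta)$ isomorphic to those of a triple in our hypothesis. Inflation preserves distinction and $\eps_\theta$, and both $m$ and $\eps_\theta$ are multiplicative on products. This proves Theorem~\ref{thm:A}.

For Theorem~\ref{thm:B}, let $A$ be the kernel of $G_0=G_{\mathrm{sc}}\times Z(G)^\circ_{\mathrm{red}}\to G$, and let $T_0$ be a rational maximal torus of $G_0$. As in \cite[\S3.1]{Da}, divide $G_0\times T_0\times T_0$ by $\{(a,a^{-1},\theta(a)^{-1}):a\in A\}$, and let $\theta$ exchange the two tori. The resulting triple covers $G$ with kernel a central torus. By inflation we may therefore assume that $G_{\der}$ is simply connected.

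Put $D=G/G_{\der}$. Since $G_{\der}^\theta$ is connected, $H^F/K^F$ embeds in $D^F/((D^\theta)^\circ)^F$. So the latter group has a character $\nu$ such that $\nu\chi$ is $H^F$-distinguished. As $\nu(g\theta(g))=1$, twisting by $\nu$ preserves $\eps_\theta$ and commutes with $\dagger$. We may thus assume that $\chi$ is $H^F$-distinguished.

Take a regular embedding $G\subseteq\widetilde G$ compatible with $F$ and $\theta$ \cite[\S3.1]{Da}. By Mackey's formula, some $(\widetilde G^\theta)^F$-distinguished irreducible character $\widetilde\chi$ lies over $\chi$. By Theorem~\ref{thm:A} its form is symmetric. The restriction of $\widetilde\chi$ is the multiplicity-free sum of the $G_{\ad}^F$-conjugates of $\chi$ \cite{Lu88}. Hence $\chi^\dagger$ is one of these conjugates. If $\chi^\dagger=\chi$, the form is nondegenerate on the summand affording $\chi$.
\end{proof}

\section{Character indicators to unipotent indicators}\label{sec:indicators}

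\subsection{Deligne--Lusztig characters}

\begin{proposition}\label{prop:DL}
For every triple and every pair $(T,\lambda)$,
\[
\eps_\theta(R_T^G(\lambda))=\sum_{\tau\in I(T,\lambda)}\sg(\Phi^r_\tau)\,\lambda(y_\tau^2).
\]
\end{proposition}
\begin{proof}
Write the Jordan decomposition of $x\in G^F\theta$ as $x=yu$. Since $q$ is odd, $y\in G^F\theta$ and $u\in G^F$. The element $y$ acts as an involution on $M_y=C_G(y^2)^\circ$, and $u$ runs over the rational unipotent elements of $M_y$ fixed by $y$. Squaring permutes these elements. The character formula \cite[Theorem~4.2]{DL} now gives
\[
\eps_\theta(R_T^G(\lambda))=\sum_{y\in G^F\theta,\ y^2\in T}\frac{\lambda(y^2)}{|M_y^F|}\sum_uQ_T^{M_y}(u).
\]
Apply \eqref{eq:Green} to the inner sum. Conjugation by $M_y^F$ does not change $y^2$, so we obtain
\[
\frac1{|T^F|}\sum_y\lambda(y^2)\,\sg\{\alpha\in\Phi^r_y:\alpha(y^2)=1\},
\]
where $y\in G^F\theta$ now normalizes $T$ and $y^2\in T$.

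If $\alpha$ is real, then $y$ exchanges the root spaces of $\pm\alpha$ and negates their bracket. This forces $\alpha(y^2)=1$, so the sign above is $\sg(\Phi^r_y)$. Finally write $y=ty_\tau$ with $t\in T^F$. Then $y^2=t\tau(t)y_\tau^2$, and the sum over $t$ vanishes unless $\tau\in I(T,\lambda)$.
\end{proof}

\subsection{Squares in the normalizer}
For the rest of this section, $Z=Z(G)$ is connected.

\begin{lemma}\label{lem:Tits}
For $\tau\in I(T,\lambda)$ one has $\lambda(y_\tau^2)=c\cdot\sg(\Phi^i_\tau\setminus\Phi_\lambda)$, where $c$ depends only on the triple and on $\lambda|_{Z^F}$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to copies of $\mathrm{SL}_2$.}
Fix an $F$-stable pinning. As $Z$ is connected, some $\theta_0\in G^F\theta$ preserves it, and $z_0=\theta_0^2\in Z^F$. Extend the Tits section $n$ of $W$ to $W\rtimes\langle F,\theta_0\rangle$. By Lang's theorem we may identify $T$ with the pinned torus and the Frobenius map with $n(\phi)$, for some $\phi\in WF$. Then $\tau\in W\theta_0$ commutes with $\phi$. By \cite[Lemma~2.1.A]{LS},
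\[
n(a)n(b)=\kappa(a,b)\,n(ab),\qquad
\kappa(a,b)=\prod_{\alpha>0,\ a^{-1}\alpha<0,\ (ab)^{-1}\alpha>0}\alpha^\vee(-1).
\]
So $y=t\,n(\tau)$ is rational exactly when
\begin{equation}\label{eq:rational}
\phi(t)t^{-1}=\kappa(\tau,\phi)\kappa(\phi,\tau),
\end{equation}
and $y^2=t\tau(t)\kappa(\tau,\tau)z_0$.

Let $S$ be the diagonal torus of $\prod_{\alpha>0}\mathrm{SL}_2$. Its coroots are indexed by $\Phi$, so $\phi$ and $\tau$ act on $S$. The product of the positive coroots of $G$ is an equivariant map $\pi:S\to T$. The Tits cocycle $\widehat\kappa$ of $\prod\mathrm{SL}_2$ is given by the same formula, and $\pi\widehat\kappa=\kappa$.

Solve the analogue of \eqref{eq:rational} by some $\widehat t\in S$, and put $u=\widehat t\,\tau(\widehat t)\,\widehat\kappa(\tau,\tau)$. This is the square of a rational lift of $\tau$ for $\prod\mathrm{SL}_2$, so it is fixed by $\phi$ and $\tau$. We may take $y_\tau^2=z_0\pi(u)$.

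Split $S=S^r\times S^i\times S^c$ according to the type of the root, and write $-1=(e^r,e^i,e^c)$.
\begin{itemize}
\item On $S^r$ the map $\tau$ is inversion, so $u^r=e^r$.
\item On $S^i$ the three cocycle values above are trivial. We may take $\widehat t^{\,i}=1$, so $u^i=1$.
\item The $\langle\tau\rangle$-module $S^c$ is induced. By the Lang sequence, $(S^c)^\phi$ is cohomologically trivial. Thus $u^c$ and $e^c$ have the form $v\tau(v)$ with $v$ rational, and $\lambda\pi$ kills both.
\end{itemize}
It follows that
\[
\lambda(y_\tau^2)=\lambda\bigl(z_0\pi(-1)\bigr)\cdot\lambda\pi(e^i),\qquad\pi(-1)=(2\rho^\vee)(-1)\in Z^F.
\]

\emph{Step 2: imaginary roots.}
Let $O$ be an orbit of $\langle F,-1\rangle$ on $\Phi^i_\tau$, of size $2d$. The rational points of the corresponding factor of $S$ form a cyclic group of order $q^d-\sg(O)$. On this group $\lambda\pi$ has order at most two, and it is trivial exactly when $O\subseteq\Phi_\lambda$. In the other case its value at $-1$ is
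\[
(-1)^{(q^d-\sg(O))/2}=\sg(O)(-1)^{d(q-1)/2}.
\]
With $N=\frac12|\Phi^i_\tau\setminus\Phi_\lambda|$, we get
\[
\lambda\pi(e^i)=\sg(\Phi^i_\tau\setminus\Phi_\lambda)(-1)^{N(q-1)/2}.
\]

\emph{Step 3: the parity of $N$.}
Now choose a positive system in which $-\tau$ preserves the positive non-imaginary roots. Then $(1+\tau)\rho^\vee$ is the sum of the positive imaginary coroots. Its pairing with $\cL$ is $N/2$ modulo $\bZ$.

Since $Z$ is connected, there is $\mu\in X_*(Z)\otimes\bQ$ with $\rho^\vee+\mu\in X_*(T)$. The same $\mu$ serves for all tori and all positive systems. As $\tau\cL=-\cL$,
\[
0=\langle\cL,(1+\tau)(\rho^\vee+\mu)\rangle=N/2+\langle\cL,(1+\theta)\mu\rangle\quad\text{in }\bQ/\bZ.
\]
Here $(1+\theta)\mu\in X_*(Z)$, so the last term depends only on $\lambda|_{Z^F}$.
\end{proof}

\subsection{Transfer along Jordan decomposition}

\begin{proposition}\label{prop:transfer}
Suppose that $\cE(G,s)$ contains a distinguished character. Then it is stable under $\dagger$, and $\eps_\theta(f_s)=\eps_{\theta_s}(f)$ for every uniform unipotent class function $f$ of $C^F$.
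\end{proposition}
\begin{proof}
Since $m(\reg_s)>0$, some pair $(T,\lambda)$ of the series has $m(R_T^G(\lambda))\ne0$. So \eqref{eq:witness} holds for some $g$, and the series is $\dagger$-stable. The corresponding $\tau$ has the lift $\theta_g$, whose square is $1$. Its imaginary roots lie in $\Phi_\lambda$ by \eqref{eq:witness}. Hence $c=1$ in Lemma~\ref{lem:Tits}. All pairs of the series have the same restriction to $Z^F$, so $c=1$ for all of them.

For any such pair and any $\tau\in I(T,\lambda)$, equation \eqref{eq:complex} now gives
\[
\sg(\Phi^r_\tau)\,\lambda(y_\tau^2)=\sg(\Phi^r_\tau\cap\Phi_\lambda)\,\sg(\Phi\setminus\Phi_\lambda).
\]
Sum over $\tau$, apply Proposition~\ref{prop:DL} to both $G$ and $C$, and use \eqref{eq:Jordan}.
\end{proof}

\begin{definition}
A unipotent character of $C^F$ is \emph{tight} if it is a constituent of a genuine uniform unipotent character with no constituent of indicator $\eps_{\theta_s}=-1$.
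\end{definition}

On a product of triples, an outer product of tight characters is tight.

\begin{corollary}\label{cor:tight}
If $\psi_s$ is distinguished and $\psi$ is self-dual and tight, then $\eps_\theta(\psi_s)=1$.
\end{corollary}
\begin{proof}
Let $f$ be a character as in the definition. Then $\eps_{\theta_s}(f)$ counts the self-dual constituents of $f$ with multiplicity. By Proposition~\ref{prop:transfer} and \eqref{eq:equiv}, $\eps_\theta(f_s)$ is the number of self-dual constituents of $f_s$. So each of them has indicator $1$.
\end{proof}

\section{Character distinction to unipotent constraints}\label{sec:constraints}

\subsection{Eigenvalues of Frobenius}
The next proof combines the rank-one analysis of Lusztig--Vogan \cite{LV83}, keeping track of signs, with the counting argument that underlies Shintani descent \cite{DM85}.

\begin{proposition}\label{prop:unipotent}
If $G$ is simple and simply connected, every distinguished unipotent character is even and real.
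\end{proposition}
\begin{proof}
\emph{Step 1: a field of definition.}
Choose $n$ such that $G$ and $K$ are split for $F^n$. For exceptional $G$, the group $K$ is $G$ itself or has one of the types
\begin{gather*}
2A_1\subset G_2;\qquad C_3A_1,\ B_4\subset F_4;\qquad F_4,\ C_4,\ A_5A_1,\ D_5T_1\subset E_6;\\
A_7,\ D_6A_1,\ E_6T_1\subset E_7;\qquad D_8,\ E_7A_1\subset E_8.
\end{gather*}
So we can take $n=2$. For $F_4$ and $E_8$ we take $n=1$; note that $D_8\subset E_8$ is a half-spin group, which has no outer form.

Every closed $K$-orbit on the flag variety $\cB$ contains a $\theta$-stable Borel subgroup through a given split maximal torus of $K$. Such a Borel subgroup is defined by a cocharacter of that torus, so it is $F^n$-stable. Let $\pi_a$ be the $\mathbb P^1$-fibration of $\cB$ attached to a simple reflection $a$. Every orbit closure arises from a closed orbit by operations $\pi_a^{-1}\pi_a$ \cite{RS}. Hence all orbits are $F^n$-stable.

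The component group of a stabilizer is that of the fixed group of an involution of the abstract Cartan torus. It is thus an elementary abelian $2$-group on which $F^n$ acts trivially.

\emph{Step 2: Hecke operators.}
By Step 1, each irreducible equivariant local system on an orbit has rank one and has an $F^n$-structure with traces $\pm1$. For $j\ge1$, their trace functions form a basis of the space $M_j$ of $K^{F^{nj}}$-invariant functions on $\cB^{F^{nj}}$. Let $\mathcal R$ be the ring of functions of $j$ spanned by the $j\mapsto(\pm q^{nk})^j$ with $k\ge0$. We claim that the matrices of $F^*$ and of the Hecke operators $T_w$ in these bases have entries in $\mathcal R$.

The functor $F^*$ permutes our local systems up to twisting by a sign, which settles its case. It remains to treat $T_a+1=\pi_a^*\pi_{a!}$. Let $O$ be an orbit. A fiber of $\pi_a$ over $\pi_a(O)$ is divided by the orbits into an open piece and at most two points. Take the fiber $Y$ through a rational point of an orbit of least dimension in $\pi_a^{-1}\pi_a(O)$. Then every orbit meeting $Y$ has a rational point on $Y$. Moreover, $O\cap Y$ is one or two rational points, $\mathbb A^1$, a split $\mathbb G_m$, or $\mathbb P^1$.

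Our local systems are tame because $q$ is odd. On these curves they are therefore geometrically constant or have $H^*_c=0$. So the eigenvalues of $F^n$ on the stalks of $\pi_a^*\pi_{a!}$ at rational points of $Y$ are among $\pm1$ and $\pm q^n$. An equivariant sheaf on an orbit is determined by one such stalk, and the claim follows.

\emph{Step 3: Deligne--Lusztig varieties.}
Consider the groupoid of triples $(k,k',B)\in K\times K\times\cB$, modulo $K$, such that
\begin{itemize}
\item $kF^{nj}$ and $k'F$ commute in $K\rtimes\langle F\rangle$;
\item $kF^{nj}$ fixes $B$;
\item $(B,k'F(B))$ has relative position $w$.
\end{itemize}
By Lang's theorem we may normalize $k'=1$. The mass of the groupoid is then the alternating trace of $F^{nj}$ on $H^*_c(X_w)^{K^F}$. If we normalize $k=1$ instead, the mass is the trace of $F^*T_{w^{-1}}$ on $M_j$. So it belongs to $\mathcal R$.

The trace on $IH^*(\overline X_w)^{K^F}$ is the combination of these traces for $y\le w$ with coefficients $P_{y,w}(q^{nj})$, so it too lies in $\mathcal R$. By purity, different degrees cannot cancel. Hence every eigenvalue of $F^n$ on $IH^*(\overline X_w)^{K^F}$ lies in $\pm q^{n\bZ}$.

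Every unipotent $\psi$ occurs in some $IH^*(\overline X_w)$, with eigenvalues in $\omega_\psi q^{\delta\bZ}$. If $\psi$ is distinguished, we conclude that $\omega_\psi^{n/\delta}\in\pm q^{n\bZ}$. By (U3), (U4) and the choice of $n$, the character $\psi$ is even and real.
\end{proof}

\subsection{Descent to a Levi subgroup}
Let $G$ have simple type, and let $\cE(G,s)$ be $\dagger$-stable. Call a decomposition $C=C_1\times C_2$ \emph{admissible} if:
\begin{itemize}
\item $C_1$ is simply laced, and $F$ permutes its simple factors transitively;
\item $\theta_s$ preserves each of these factors;
\item the roots of $C_1$ form a parabolic subsystem of the roots of $G^*$.
\end{itemize}
For an $F$-stable maximal torus $T_2\subseteq C_2$, the preimage of $C_1\times T_2$ is then a Levi subgroup of $G^*$. Let $L\subseteq G$ be an $F$-stable Levi subgroup dual to it, and let $\lambda$ be the linear character of $L^F$ defined by $s$. We identify $C_1$ with $L_{\ad}$. Put
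\[
\mathcal G=\{g\in G^F:\theta_g(L)=L,\ \lambda\circ\theta_g=\lambda^{-1}\},\qquad Q_g=L\cap gKg^{-1}.
\]

\begin{lemma}\label{lem:Levi}
There are characters $\eta_g$ of $Q_g^F/(Q_g^\circ)^F$ such that, for every uniform unipotent class function $f$ of $C_1^F$,
\[
m\bigl((f\boxtimes R_{T_2}^{C_2}(1))_s\bigr)=\sum_{g\in L^F\backslash\mathcal G/K^F}\pm\Av_{Q_g^F}(\eta_g\lambda f),
\]
with signs independent of $f$. Moreover, $\Av_{Q_g^F}(\eta_g\lambda\psi_1)=0$ for every unipotent character $\psi_1$ of $C_1^F$ that is odd or non-real.
\end{lemma}
\begin{proof}
By linearity take $f=R_T^L(1)$. Up to a fixed sign, the left side is $m(R_T^G(\lambda))$, which we expand by \eqref{eq:Lusztig}. A contributing $g$ defines an element of $I(T,\lambda)$. This element preserves the root system $\Phi_L$ of $L$, so $g\in\mathcal G$.

Choose opposite parabolic subgroups $LV$ and $LV^-$. For $g\in\mathcal G$, let $\mathfrak a_g$ be the Lie algebra of
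\[
V\cap F^{-1}(V^-)\cap\theta_g\bigl(V^-\cap F^{-1}(V)\bigr).
\]
This $L$-module depends only on the double coset of $g$, and not on $T$.

Suppose that $\theta_g$ acts on $T$ by $\tau$. Then $-\tau$ permutes the weights of $\mathfrak a_g$. Its fixed points are the real roots $\alpha$ of $V$ for which $F\alpha$ is not a root of $V$. Each remaining pair $\{\alpha,-\tau\alpha\}$ has product $1$ on $T^\tau$. By \eqref{eq:sg}, for $t\in(T^\tau)^F$,
\[
\sg\{\alpha\in\Phi^r_\tau\setminus\Phi_L:\alpha(t)=1\}=\det(-\Ad(t)\mid\mathfrak a_g).
\]
The character $\det(\Ad\mid\mathfrak a_g)$ of $L$ is inverted by $\theta_g$. So it restricts to a homomorphism $\eta_g:Q_g\to\{\pm1\}$. The contribution of the double coset of $g$ is therefore $(-1)^{\dim\mathfrak a_g}$ times the right side of \eqref{eq:Lusztig} for $(L,\theta_g,Q_g,\eta_g)$. This proves the formula.

The group $L_{\der}$ is simply connected. For $g\in\mathcal G$, the involution $\theta_g$ permutes its simple factors as $\theta_s$ does, so it preserves each one. The character $\eta_g\lambda$ is trivial on $(L_{\der}^{\theta_g})^F$. The last assertion is now Proposition~\ref{prop:unipotent}, applied to one simple factor over its field of definition.
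\end{proof}

\subsection{Exclusion of odd and non-real components}

\begin{proposition}\label{prop:even}
Let $G$ have simple type, and let $(\psi_1\boxtimes\psi_2)_s$ be distinguished. If $C=C_1\times C_2$ is admissible, then $\psi_1$ is even.
\end{proposition}
\begin{proof}
By (U1) and Lemma~\ref{lem:Levi}, $m((\reg^{\mathrm{odd}}\boxtimes\reg)_s)=0$. So no constituent of this genuine character is distinguished.
\end{proof}

For the even non-real characters we must also control the non-uniform part. We use Shoji's theorem \cite{Sh87}, \cite[Theorem~2.2]{Sh95}. It states that, for connected center and sufficiently divisible $r$, each almost character of $G^F$ is proportional to the Shintani descent of an extension of the irreducible character of $G^{F^r}$ with the same label.

\begin{lemma}\label{lem:Shintani}
Let $G$ have simple type, and let $C=C_1\times C_2$ with $C_1$ of type $E_6$, ${}^2E_6$ or $E_7$. Let $\chi=(\psi_1\boxtimes\psi_2)_s$ with $\psi_1$ even and non-real. Then $\chi-\chi_{\un}$ has average zero on every coset of $K^F$ in $H^F$.
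\end{lemma}
\begin{proof}
The group $C_2$ has type $A$. In the family of $\psi_1$, the non-uniform almost characters have labels $(g_2,\mathrm{sgn})$ and $(g_3,\zeta^{\pm1})$. The Fourier coefficients between labels $(g_3,\cdot)$ and $(g_2,\cdot)$ vanish. So $\chi-\chi_{\un}$ is a combination of almost characters whose label on $C_1$ is $(g_3,\zeta^{\pm1})$.

Let $\rho\in\Irr(G^{F^r})$ have such a label. Its cuspidal support is a linear twist of a non-real cuspidal unipotent character of a Levi subgroup of type $E_6$. By Lemma~\ref{lem:HC} and Proposition~\ref{prop:unipotent}, $\rho$ is not distinguished for any involution commuting with $F^r$.

View an extension of $\rho$ as a $G$-invariant function of commuting pairs $(aF^r,bF)$. Up to an inversion that is irrelevant here, its descent is the restriction to $b=1$. For $h\in H^F$, integrate this function over the groupoid of pairs with $a\in hK$ and $b\in K$, modulo $K$. Normalizing $b=1$ gives the average of the descent over $hK^F$. Normalizing $a=h$ gives a trace on the vectors of $\rho$ fixed by $K^{hF^r}$. Conjugating $hF^r$ to $F^r$ turns $\theta$ into an involution commuting with $F^r$, so this space of vectors is zero.
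\end{proof}

\begin{proposition}\label{prop:real}
Let $G$ have simple type, and let $\chi=(\psi_1\boxtimes\psi_2)_s$ be distinguished. If $C_1$ is simple of exceptional type, then $\psi_1$ is real.
\end{proposition}
\begin{proof}
If $C_1$ has type $G_2$, $F_4$ or $E_8$, then $\chi$ is a linear twist of a unipotent character, and Proposition~\ref{prop:unipotent} applies. Otherwise the decomposition is admissible, since subsystems of types $E_6$ and $E_7$ are parabolic. So $\psi_1$ is even.

Suppose that $\psi_1$ is not real. By Lemma~\ref{lem:Shintani}, $m(\chi)=m(\chi_{\un})$. By Lemma~\ref{lem:Levi}, this is a combination of averages $\Av_{Q_g^F}(\eta_g\lambda\,(\psi_1)_{\un})$. Lemma~\ref{lem:Shintani}, now applied to $L$, lets us replace $(\psi_1)_{\un}$ by $\psi_1$ in each of them. They then vanish by Lemma~\ref{lem:Levi}, which contradicts $m(\chi)>0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

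\subsection{Tight unipotent characters}
Decompose $(C,F,\theta_s)$ according to the orbits of $\langle F,\theta_s\rangle$ on the simple factors of $C$. Up to restriction of scalars, each piece is simple, of group type, or of Galois type.

\begin{lemma}\label{lem:tight}
The following unipotent characters are tight:
\begin{enumerate}
\item all those of a piece of group type;
\item the even ones of a simple piece with $\theta_s=1$;
\item all those of a simple piece with $\theta_s\ne1$;
\item the principal series ones of a Galois piece for which $F'^2$ is split.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $\reg$ and Lemma~\ref{lem:odd}. For (2), use $\reg^{\mathrm{even}}$ and (U2).

For (3) we show that no unipotent character has indicator $-1$, so that $\reg$ serves. In type $D_n$, a self-dual $\psi$ restricts irreducibly to $\mathrm{SO}^\pm_{2n}(q)$, where $\theta_s$ is conjugation by a reflection $r$. It extends to $\mathrm O^\pm_{2n}(q)$, all of whose representations are realizable over $\mathbb R$ \cite{Go}. If $B_0$ is the invariant symmetric form of the extension, then the twisted form is $B_0(v,rw)$, which is symmetric.

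In types $A$ and $E_6$, the map $\tau\mapsto-\tau$ matches the sets $I(T)$ for $\theta_s$ and for the identity. It exchanges real and imaginary roots. By Proposition~\ref{prop:DL} and \eqref{eq:complex},
\[
\eps_{\theta_s}(R_T(1))=\sg(\Phi)\,\eps_1(R_T(1))=\eps_1(\mathbb DR_T(1)),
\]
where $\mathbb D$ is Alvis--Curtis duality. Now $\mathbb D\psi=\pm\psi'$ with $\psi'$ in the Harish-Chandra series of $\psi$, and the sign is negative exactly for odd $\psi$. By (U2),
\[
\eps_{\theta_s}(\reg)=\eps_1(\mathbb D\,\reg)=\sum_{\psi\text{ real}}\psi(1).
\]
In these types the self-dual unipotent characters are the real ones. So all of them have indicator $1$.

For (4), let $\gamma$ be the automorphism of the Weyl group $W'$ induced by $F'$. There are no real roots. For the torus $T_w$ of type $w\in W'$, the elements $(x,x^{-1})\,\mathrm{swap}$ of $I(T_w)$ are those with $x\gamma(x)=w$. So the almost character of $E\in\Irr(W')$ satisfies
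\[
\eps_{\theta_s}(R_E)=\frac1{|W'|}\sum_{x\in W'}E(x\gamma(x)).
\]
This is $0$ unless $E$ is $\gamma$-stable. In the stable case it is $1$, because $E$ extends to a rational representation of $W'\rtimes\langle\gamma\rangle$ \cite[3.2]{Lu84}.

Every $E$ occurs in the representation $\sum n_{E'}E'$ of some left cell. By \cite[Theorem~12.2]{Lu84}, the uniform function $f=\sum n_{E'}R_{E'}$ equals the sum $\sum n_{E'}\psi_{E'}$ of principal series characters. Thus $\eps_{\theta_s}(f)$ is the number of self-dual constituents of $f$, and none has indicator $-1$.
\end{proof}

\subsection{Simple type}
Part (1) of the next lemma is contained in \cite[\S5.3]{Da}.

\begin{lemma}\label{lem:roots}
Let $G$ have simple type, and let $\cE(G,s)$ contain a distinguished character.
\begin{enumerate}
\item The simple factors of $C$ moved by $\theta_s$ have type $A$.
\item Let $C_1$ be a simple piece of type ${}^2A_{n-1}$ ($n=3$ or $n\ge5$) or ${}^2E_6$ on which $\theta_s=1$. Then $C=C_1\times C_2$ is admissible.
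\end{enumerate}
\end{lemma}
\begin{proof}
Take $(T,\lambda)$ and $\tau$ satisfying \eqref{eq:witness}. Then $\cL$ has a lift $\nu\in X^*(T)\otimes\bQ$ with $\tau\nu=-\nu$.

Suppose that $-\tau$ acts on $\Phi$ as some $w\in W$. Then $w\nu=\nu$, so $w\in W(\Phi_\lambda)$. Thus $\theta_s$ is the opposition involution of each factor, and both assertions are vacuous. This leaves the ambient types $A$, $D$ and $E_6$. In type $A$, every subsystem is parabolic and has components of type $A$.

In type $D$, choose coordinates in which $\tau$ is a signed permutation. It preserves the sets $\{j:\nu_j\in\bZ\}$ and $\{j:\nu_j\in\frac12+\bZ\}$. Each set supports a subsystem of $\Phi_\lambda$ of type $D$, whose components have type $A$ only in ranks $1$ and $3$. The other components of $\Phi_\lambda$ have type $A$ and use disjoint sets of coordinates, so any union of them is parabolic.

In type $E_6$, at most one component is not of type $A$, which gives (1). In (2), the roots of $C_1$ have type $A_2$, $2A_2$, $3A_2$, $A_4$, $A_5$ or $E_6$. All of these except $3A_2$ are parabolic. In the case $3A_2$, the class $\cL$ has order three on the coroot lattice. But $\tau$ acts on that lattice through $W(\Phi_\lambda)$, so it both fixes and inverts $\cL$ there. This is impossible.
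\end{proof}

\begin{proposition}\label{prop:simple}
Theorem~\ref{thm:A} holds for $G$ of simple type.
\end{proposition}
\begin{proof}
Let $\chi=\psi_s$ be distinguished. By \cite[\S6.1]{Da}, $\dagger$ fixes every uniform almost character in the family of $\chi$. So $\chi$ and $\chi^\dagger$ have the same uniform projection, and so do $\psi$ and $\psi^\dagger$.

The group $C$ has at most one exceptional factor. The component of $\psi$ on it is self-dual by Proposition~\ref{prop:real} and (U4), and its uniform projection is nonzero. Hence the classical parts of $\psi$ and $\psi^\dagger$ have equal uniform projections. By (U4), $\psi^\dagger=\psi$.

It remains to check, by Corollary~\ref{cor:tight}, that $\psi$ is tight on each piece. Galois pieces have type $A$ by Lemma~\ref{lem:roots}(1), so they fall under Lemma~\ref{lem:tight}(4). The only case left by Lemma~\ref{lem:tight} is an odd component on a simple piece with $\theta_s=1$. Such a component is real, so by (U1) it has one of the types in Lemma~\ref{lem:roots}(2). Proposition~\ref{prop:even} excludes it.
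\end{proof}

\subsection{Galois type}

\begin{lemma}[cf.\ \cite{Ka}]\label{lem:Galois}
For a Galois triple, $m(f)=\eps_\theta(f)$ for all uniform $f$.
\end{lemma}
\begin{proof}
Each $\tau\in I(T)$ exchanges the two factors of $T$. So it has no real roots, and $T^F$ is a cohomologically trivial $\langle\tau\rangle$-module. Thus the rational lifts of $\tau$ of order two form exactly one $T^F$-class. They are $G^F$-conjugate to $\theta$, as $H$ is connected. Also $\lambda$ is trivial on $(T^\tau)^F$ exactly when $\tau\in I(T,\lambda)$. Now \eqref{eq:Lusztig} and Proposition~\ref{prop:DL} both give the value $|I(T,\lambda)|$ on $R_T^G(\lambda)$.
\end{proof}

\begin{proposition}\label{prop:Galois}
Theorem~\ref{thm:A} holds for Galois triples with $G'$ of simple type.
\end{proposition}
\begin{proof}
Let $\chi=\psi_s$ be distinguished. Each piece of $C$ has group or Galois type, and a piece of exceptional type is Galois.

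Suppose first that a component $\psi_1$ lies in an exceptional family. The rest of $\psi$ is a unipotent character $\psi_2$ of a Galois piece of type $A_1$, or is absent. If $\psi_1$ were odd, then $((\psi_1+\psi_1^\vee)\boxtimes\psi_2)_s$ would be a uniform character with no self-dual constituent. Lemma~\ref{lem:Galois} would give $m(\chi)=0$. So $\psi$ is in the principal series. It is self-dual and tight, and Corollary~\ref{cor:tight} applies.

In all other cases we use \cite[Theorem~1.4]{Lu00}. Let $\Gamma$ be the group of the family, with the automorphism $\gamma$ induced by $F'$. Let $(x,\xi)$ be the label of $\chi$, with $x\in\Gamma\gamma^2$. The theorem says that $m(\chi)$ is the multiplicity of $\xi$ in the permutation representation of $Z_\Gamma(x)$ on $\{x'\in\Gamma\gamma:x'^2=x\}$. This number is a product over the pieces of $C$.

On a classical piece, positivity of the factor forces the label to be $\gamma$-fixed, so that the component is self-dual \cite[\S6.2]{Da}. On a Galois piece, after restriction of scalars, $\gamma$ acts trivially on $\Gamma$. Listing square roots, the only labels that can have positive multiplicity are:
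\begin{itemize}
\item $(1,1)$, with multiplicity $|\Gamma|$, if $\Gamma$ is an elementary abelian $2$-group;
\item $(1,\xi)$ with $\xi\ne\mathrm{sgn}$, and labels $(x,1)$, if $\Gamma$ is $S_3$, $S_4$ or $S_5$;
\item for $S_4$ and $S_5$, one further label $((12)(34),\xi_0)$ with $\xi_0$ of order two, which has multiplicity one.
\end{itemize}
In exceptional types all these labels belong to real characters. So $\psi$ is self-dual by (U4). For the last label, $C$ is a single piece of type $F_4$ or $E_8$. Then $m(\chi)=1$, and Lemma~\ref{lem:odd} applies.

If $F'^2$ is split on the piece, the other labels belong to the principal series \cite[Chapter~4]{Lu84}. They are tight by Lemma~\ref{lem:tight}(4).

If it is not split, the type is ${}^3D_4$ and $|\Gamma|\le2$. We apply Lemma~\ref{lem:Galois} to the piece. For trivial $\Gamma$, the component $\psi_1$ is uniform, with indicator $m(\psi_1)=1$. For $|\Gamma|=2$, the uniform functions of the family form the hyperplane orthogonal to an almost character with coefficients $\pm\frac12$, and both signs occur. So $\psi_1+\psi_1'$ is uniform for some $\psi_1'$ in the family. Its indicator is at least $m(\psi_1)=2$, so both terms have indicator $1$.

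Thus $\psi$ is tight on every piece, and Corollary~\ref{cor:tight} completes the proof.
\end{proof}

\subsection{Indicators and symmetric double cosets}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Combine Propositions~\ref{prop:simple}, \ref{prop:Galois} and~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The map $\sigma(g)=\theta(g)^{-1}$ induces an anti-involution of the Hecke algebra
\[
\mathbb C[Q^F\backslash G^F/Q^F]\cong\prod_\chi\operatorname{End}\bigl(V_\chi^{Q^F}\bigr).
\]
In the basis of double cosets, its trace is the number of symmetric ones. On the right side it exchanges the factors of $\chi$ and $\chi^\dagger$. On a nonzero self-dual factor it is the adjoint for $B$, which is symmetric by Theorem~\ref{thm:B}. There it is matrix transposition, of trace $d_\chi=\dim V_\chi^{Q^F}$. This proves (1).

For connected center every nonzero factor is self-dual. The total number of double cosets is $\sum d_\chi^2$, and this equals $\sum d_\chi$ exactly when all $d_\chi\le1$. This proves (2).

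For (3), let $\theta$ be conjugation by an involution $t\in G^F$. Then $g\theta(g)=(gt)^2$, so $\eps_\theta$ is the ordinary Frobenius--Schur indicator.
\end{proof}

\section{Failure in characteristic two}\label{sec:two}
For even $q$, even the invariance of Lusztig families can fail.

\begin{proposition}
Let $G=\mathrm{GL}_4$ over $\bF_q$ with $q\ge4$ even, and let $\theta$ be conjugation by $\left(\begin{smallmatrix}I_2&I_2\\0&I_2\end{smallmatrix}\right)$. Some $H^F$-distinguished irreducible character $\chi$ is not in the family of $\chi^\dagger$.
\end{proposition}
\begin{proof}
Here $H$ consists of the block matrices $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$. Let $\mu\ne1$ be a character of $\bF_q^\times$, so that $\mu\ne\mu^{-1}$. Write $\times$ for parabolic induction. The representation $\pi=\mu\times\mu^{-1}$ of $\mathrm{GL}_2(q)$ is irreducible and isomorphic to its contragredient. By Frobenius reciprocity, every constituent of $\pi\times\pi$ is $H^F$-distinguished.

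One constituent is $\chi=(\mu\circ\det)\times(\mu^{-1}\mathrm{St})$. Since $\theta$ is inner, $\chi^\dagger=(\mu^{-1}\circ\det)\times(\mu\,\mathrm{St})\ne\chi$. Families of $\mathrm{GL}_4(q)$ are singletons.
\end{proof}

\begin{thebibliography}{GM20}
\bibitem[CS]{CS} M. Cabanes and B. Sp\"ath, \emph{Equivariance and extendibility in finite reductive groups with connected center}, Math. Z. 275 (2013).
\bibitem[Da]{Da} S. Dagan, \emph{Lusztig families of distinguished representations for symmetric spaces}, arXiv:2611.35825.
\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem[DM85]{DM85} F. Digne and J. Michel, \emph{Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani}, M\'em. Soc. Math. France 20 (1985).
\bibitem[DM90]{DM90} F. Digne and J. Michel, \emph{On Lusztig's parametrization of characters of finite groups of Lie type}, Ast\'erisque 181--182 (1990).
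\bibitem[Ge]{Ge} M. Geck, \emph{Character values, Schur indices and character sheaves}, Represent. Theory 7 (2003).
\bibitem[GM13]{GM13} M. Geck and G. Malle, \emph{Frobenius--Schur indicators of unipotent characters and the twisted involution module}, Represent. Theory 17 (2013).
\bibitem[GM20]{GM20} M. Geck and G. Malle, \emph{The character theory of finite groups of Lie type}, Cambridge Univ. Press, 2020.
\bibitem[Go]{Go} R. Gow, \emph{Real representations of the finite orthogonal and symplectic groups of odd characteristic}, J. Algebra 96 (1985).
\bibitem[HL]{HL} J. Hakim and J. Lansky, \emph{Distinguished tame supercuspidal representations and odd orthogonal periods}, Represent. Theory 16 (2012).
\bibitem[HW]{HW} A. Helminck and S. Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. 99 (1993).
\bibitem[Ka]{Ka} N. Kawanaka, \emph{On subfield symmetric spaces over a finite field}, Osaka J. Math. 28 (1991).
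\bibitem[KM]{KM} N. Kawanaka and H. Matsuyama, \emph{A twisted version of the Frobenius--Schur indicator and multiplicity-free permutation representations}, Hokkaido Math. J. 19 (1990).
\bibitem[LS]{LS} R. Langlands and D. Shelstad, \emph{On the definition of transfer factors}, Math. Ann. 278 (1987).
\bibitem[Lu78]{Lu78} G. Lusztig, \emph{Representations of finite Chevalley groups}, CBMS Regional Conf. Ser. 39, 1978.
\bibitem[Lu84]{Lu84} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, 1984.
\bibitem[Lu88]{Lu88} G. Lusztig, \emph{On the representations of reductive groups with disconnected centre}, Ast\'erisque 168 (1988).
\bibitem[Lu90]{Lu90} G. Lusztig, \emph{Symmetric spaces over a finite field}, The Grothendieck Festschrift III, Birkh\"auser, 1990.
\bibitem[Lu00]{Lu00} G. Lusztig, \emph{$G(F_q)$-invariants in irreducible $G(F_{q^2})$-modules}, Represent. Theory 4 (2000).
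\bibitem[Lu02]{Lu02} G. Lusztig, \emph{Rationality properties of unipotent representations}, J. Algebra 258 (2002).
\bibitem[LV83]{LV83} G. Lusztig and D. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983).
\bibitem[LV12]{LV12} G. Lusztig and D. Vogan, \emph{Hecke algebras and involutions in Weyl groups}, Bull. Inst. Math. Acad. Sin. (N.S.) 7 (2012).
\bibitem[Oh]{Oh} Z. Ohmori, \emph{The Schur indices of the cuspidal unipotent characters of the finite unitary groups}, Proc. Japan Acad. Ser. A 72 (1996).
\bibitem[Pr]{Pr} D. Prasad, \emph{On the self-dual representations of finite groups of Lie type}, J. Algebra 210 (1998).
\bibitem[RS]{RS} R. Richardson and T. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990).
\bibitem[Sh87]{Sh87} T. Shoji, \emph{Shintani descent for exceptional groups over a finite field}, J. Fac. Sci. Univ. Tokyo Sect. IA 34 (1987).
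\bibitem[Sh95]{Sh95} T. Shoji, \emph{Character sheaves and almost characters of reductive groups}, Adv. Math. 111 (1995).
\bibitem[SV]{SV} B. Srinivasan and C. R. Vinroot, \emph{Galois group action and Jordan decomposition of characters of finite reductive groups with connected center}, J. Algebra 558 (2020).
\end{thebibliography}
\end{document}
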